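\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Olog}{\widetilde{\mathcal{O}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\Large Universality and non-positivity of higher-order Airy scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study area-weighted lattice excursions with an arbitrary finite set of steps. Suppose that the gap between the small and the large roots of the kernel first closes when $k-1$ roots coalesce, $p$ of them small. We prove that the generating function then has a complete asymptotic expansion in the critical window, and that the scaling function is the logarithmic derivative of a $p\times p$ Wronskian of generalized Airy integrals. No exact solution is needed. Every pair $(k,p)$ occurs, and $p=1$ gives the hierarchy postulated by Cardy. We also prove that no model with non-negative weights, directed or not, can have one of Cardy's scaling functions of order $k\geq4$.
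\end{abstract}

\section{Introduction}

A two-dimensional vesicle under pressure can be modelled by a lattice polygon with a fugacity $t$ for its length and a fugacity $q=e^{-\epsilon}$ for its area \cite{LSF,FGW}. The transition between deflated and inflated vesicles is governed by the generating function near a point $(t_c,1)$. For rooted self-avoiding polygons (SAP), the scaling function at this point is conjectured to be the logarithmic derivative of the Airy function \cite{RGJ}. This form has been established for staircase polygons and for Dyck and Schr\"oder paths \cite{P95,HP15,HPS}; see \cite{Li} for recent uniform expansions of the series behind Dyck paths. For generalized Motzkin paths it was derived heuristically in \cite{HPS}. Its counterpart for area moments is known for a large class of models \cite{Richard}.

Cardy \cite{Cardy} proposed that suitably tuned many-body interactions in SAP produce multicritical points of every order $k\geq4$, with scaling functions $\partial_{s_1}\ln\Theta_k$, where
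\begin{equation}\label{eq:Cardy}
\Theta_k(s_1,\dots,s_{k-2})=\frac1{2\pi i}\int_{\infty e^{-i\pi/k}}^{\infty e^{i\pi/k}}\exp\Big(\frac{u^k}k-\sum_{j=1}^{k-2}s_ju^j\Big)\,du .
\end{equation}
Here $\Theta_3$ is the Airy function. He left open which physical systems these points describe. Haug, Olde Daalhuis and Prellberg \cite{HOP} proved that $k=4$ is realized by deformed Dyck paths (DDP), obtaining two terms of the generating function with an error $\Ord(\epsilon^{1/2})$. Haug and Prellberg \cite{HP20} then found a multicritical point of each order in a family of \L ukasiewicz paths and outlined its saddle point analysis. Both works depend on an exact solution by basic hypergeometric series. In both, some steps have negative weight, as for the multicritical trees of \cite{BDG}.

In this paper we show that the exact solution can be dispensed with, and that the negative weights cannot. Theorem~\ref{thm:main} gives the scaling behaviour, to all orders and for complex scaling variables, for excursions with any finite step set and polynomial step weights. When long downward steps are allowed, $\Theta_k$ is replaced by a Wronskian. Theorem~\ref{thm:nogo} shows that Cardy's scaling form with $k\geq4$ is impossible for every generating function with non-negative coefficients. In particular, it cannot be realized by SAP with real interaction energies. The conjecture for SAP with $k=3$ remains open.

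We treat the critical point as a turning point of a linear recurrence. For two coalescing roots, such turning points were analysed in \cite{CC,WW}. Our block diagonalization is the discrete form of a classical device for differential equations \cite{Wasow}. The proof of Theorem~\ref{thm:nogo} starts from the known link between the expansion of a scaling function and the area moments \cite{RGJ,Richard}.

The model is defined in Section~\ref{sec:model} and expressed through transfer matrices in Section~\ref{sec:transfer}. Section~\ref{sec:results} states the results. Sections~\ref{sec:outer} and \ref{sec:canonical} deal with the transfer matrices away from and near the critical point, and Section~\ref{sec:ode} with their continuum limit. These are combined in Section~\ref{sec:asymptotics} to prove Theorem~\ref{thm:main}. Section~\ref{sec:examples} treats particular models, and Section~\ref{sec:nogo} contains the proof of Theorem~\ref{thm:nogo}.

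\section{The model}\label{sec:model}

Fix integers $a,b\geq1$ and put $d=a+b$. Let $c_{-a}(t),\dots,c_b(t)$ be polynomials, called the weights, with $c_{-a}\not\equiv0$ and $c_j(0)=0$ for $j\geq0$.

\begin{definition}
A walk is a finite sequence of integer heights with increments in $[-a,b]$. A step from height $h$ to height $h+j$ has weight $c_j(q^ht)$, and the weight of a walk is the product of the weights of its steps. An excursion is a walk from $0$ to $0$, possibly without steps, whose heights are non-negative. We write $G(t,q)$ for the total weight of all excursions.
\end{definition}

If every $c_j$ is a multiple of $t$, then $t$ counts steps and $q$ counts the area under the path. The DDP of \cite{HOP} are given by $c_{-1}=1$, $c_0=0$, $c_1=t$, $c_2=wt$.

The kernel of the model is
\[
K(x,t)=1-\sum_{j=-a}^bc_j(t)x^j .
\]
Let $x_1(t),\dots,x_d(t)$ be the roots of $x^aK$ in order of increasing modulus, with roots at infinity if the degree is less than $d$. The first $a$ roots are called small.

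\begin{definition}\label{def:critical}
Let the weights be real, let $1\leq p\leq k-2$, and put $m=k-1$. We call $t_c>0$ a critical point of type $(k,p)$ if the following conditions hold.
\begin{itemize}
\item[(C1)] $c_{-a}(t)\neq0$ for $0<t\leq t_c$, and $|x_a(t)|<|x_{a+1}(t)|$ for $0<t<t_c$.
\item[(C2)] At $t=t_c$ the $m$ roots $x_{a-p+1},\dots,x_{a-p+m}$ have a common finite value $x_c$, no other root has modulus $|x_c|$, and $\partial_tK(x_c,t_c)\neq0$.
\end{itemize}
\end{definition}

The gap condition in (C1) is familiar from banded Toeplitz matrices \cite{SS}. Throughout, $m=k-1$ and $\varsigma=(-1)^{p-1}$. By (C2), $x_c$ is real, and there are real constants $K_0,\kappa\neq0$ with
\begin{equation}\label{eq:local}
K(x_ce^{-y},t_ce^{-\sigma})=K_0\big(\varsigma y^m-\kappa\sigma+\Ord(|y|^{m+1}+|\sigma y|+|\sigma|^2)\big).
\end{equation}

In fact $\kappa>0$. For small $\sigma>0$, the $m$ zeros $y$ near $0$ are asymptotic to the $m$-th roots of $\varsigma\kappa\sigma$. By (C1), the $p$ zeros of largest real part form a set invariant under conjugation. As $p<m$, this set contains exactly one real zero if $\varsigma\kappa>0$ and none if $\varsigma\kappa<0$. So $\varsigma\kappa>0$ precisely when $p$ is odd.

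Finally, put
\begin{equation}\label{eq:Gc}
G_c=(-1)^{a-1}\,\frac{x_1(t_c)\cdots x_a(t_c)}{c_{-a}(t_c)} .
\end{equation}
This is the value at $t_c$ of the product formula for $G(t,1)$ given by the kernel method \cite{BF}.

\section{Solution by transfer matrices}\label{sec:transfer}

For $1\leq i\leq a$ and $h\geq0$, let $\psi_h^{(i)}(t)$ be the total weight of the walks from $h$ to $-i$ whose only negative height is the last one. For $-a\leq h<0$ put $\psi^{(i)}_h=\delta_{h,-i}$.

If such a walk has $n$ non-descending steps, it has at most $h+a+bn$ descending ones. Each non-descending step carries a factor $t$. Hence there are $C,t_0>0$ such that these series converge absolutely, with
\begin{equation}\label{eq:majorant}
|\psi_h^{(i)}(t)|\leq C^{h+1}\qquad(h\geq0,\ |t|\leq t_0,\ 0<q\leq1).
\end{equation}
One majorant serves for all nearby weights of bounded degree.

Splitting off the first step gives $\psi_h=\sum_jc_j(q^ht)\psi_{h+j}$ for $h\geq0$. Solving for $\psi_{h-a}$, we write this as
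\[
Y_h=M(q^ht)\,Y_{h+1},\qquad Y_h=(\psi_{h-a},\dots,\psi_{h+b-1})^T .
\]
The matrix $M(t)$ is defined wherever $c_{-a}(t)\ne0$, and its eigenvalues are the $1/x_i(t)$. Put
\[
Z(t)=Y_0^{(a)}\wedge\dots\wedge Y_0^{(1)}\in\Lambda^a\C^d .
\]
Let $\cD$ and $\cN$ be the linear forms on $\Lambda^a\C^d$ given by the minors in rows $1,\dots,a$ and in rows $2,\dots,a+1$.

\begin{lemma}\label{lem:formula}
For $0<q<1$, the function $G(t,q)$ extends meromorphically to $t\in\C$. For $|q^nt|<t_0$,
\begin{equation}\label{eq:formula}
G(t,q)=\frac{(-1)^{a-1}}{c_{-a}(t)}\,\frac{\cN(Z_0)}{\cD(Z_0)},
\end{equation}
where $Z_n=Z(q^nt)$ and $Z_h=\Lambda^aM(q^ht)\,Z_{h+1}$ for $0\leq h<n$.
\end{lemma}

\begin{proof}
We have $\cD(Z(t))=1$ and $\cN(Z(t))=(-1)^{a-1}\psi_0^{(a)}=(-1)^{a-1}c_{-a}G$. This is the case $n=0$. Cutting a walk at its first non-positive height gives
\begin{equation}\label{eq:shift}
\psi^{(i)}_{h+1}(t)=\sum_{l=1}^a\psi_h^{(l)}(qt)\,\psi^{(i)}_{1-l}(t)\qquad(h\geq-a).
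\end{equation}
Thus $Z(t)$ is a non-zero multiple of $\Lambda^aM(t)Z(qt)$. Iteration gives Eq.~\eqref{eq:formula} for small $t\ne0$, and its right side is meromorphic for $|q^nt|<t_0$.
\end{proof}

\section{The main results}\label{sec:results}

For $s=(s_1,\dots,s_{k-2})\in\C^{k-2}$ let
\[
V(u)=\varsigma\,\frac{u^k}k-\sum_{j=1}^{k-2}s_ju^j,\qquad I_{l,j}(s)=\frac1{2\pi i}\int_{\Gamma_j}u^le^{V(u)}\,du,
\]
where $\Gamma_j$ runs from $\infty e^{i\pi(2j-p)/k}$ to $\infty e^{i\pi(2j+2-p)/k}$. Define
\begin{equation}\label{eq:Theta}
\Theta_{k,p}(s)=\det\big(I_{l,j}(s)\big)_{0\leq l,j<p},\qquad\Phi_{k,p}=\frac{\partial}{\partial s_1}\ln\Theta_{k,p}.
\end{equation}
Up to sign, $\Theta_{k,p}$ is a Wronskian with respect to $s_1$, and $\Theta_{k,1}=\Theta_k$. At $s=0$, row $l$ is a non-zero multiple of $(e^{2\pi ij(l+1)/k})_j$, so $\Theta_{k,p}(0)\neq0$.

Given a critical point, we put
\[
q=e^{-\epsilon},\qquad\eta=(\kappa\epsilon)^{1/k}.
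\]
We approach the point through weights $c_j(t;\eta)$ of bounded degree in $t$, with $c_j(0;\eta)=0$ for $j\geq0$. Their coefficients may be complex and are holomorphic in a disc $|\eta|<\eta_0$. We say that this family has \emph{scaling variables} $s$ if, for fixed $t$ and $u$,
\begin{equation}\label{eq:window}
c_j(t;\eta)=c_j(t)+\Ord(\eta^2),\qquad K(x_ce^{-\eta u},t_c;\eta)=K_0\,\eta^m\big(V'(u)+\Ord(\eta)\big).
\end{equation}
Let $G_\eta$ be the generating function for these weights, evaluated at $(t_c,e^{-\epsilon})$. Fixing $t=t_c$ is no restriction, since a rescaling of $t$ can be absorbed into the weights.

\begin{theorem}\label{thm:main}
Let $t_c$ be a critical point of type $(k,p)$, and let $c_j(t;\eta)$ have scaling variables $s$ with $\Theta_{k,p}(s)\neq0$. Then for every $N\geq2$, as $\eta\to0^+$,
\begin{equation}\label{eq:main}
G_\eta=G_c\Big(1+\Phi_{k,p}(s)\,\eta+\sum_{n=2}^{N-1}F_n\eta^n+\Ord(\eta^N)\Big).
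\end{equation}
Each $F_n$ is a polynomial in finitely many Taylor coefficients of the $c_j(t;\eta)$ and in the $p\times p$ minors of $(I_{l,j}(s))_{0\leq l<m,\,0\leq j<p}$ divided by $\Theta_{k,p}(s)$. The estimate is uniform over families with uniformly bounded degrees and coefficients on $|\eta|<\eta_0$, as long as $|\Theta_{k,p}(s)|$ is bounded below.
\end{theorem}

The choice $c_j(t;\eta)=c_j(te^{-s\eta^m/\kappa})$ with $s\in\C$ gives
\begin{equation}\label{eq:onevar}
G\big(t_ce^{-s\eta^m/\kappa},e^{-\epsilon}\big)=G_c\big(1+\Phi_{k,p}(s,0,\dots,0)\,\eta+\Ord(\eta^2)\big).
\end{equation}
In the notation of \cite{HOP}, the critical exponents are therefore $\gamma_u=1/k$, $\phi_{cr}=(k-1)/k$ and $\gamma_t=1/(k-1)$. They do not depend on $p$. Integrating Eq.~\eqref{eq:onevar} around small circles shows that, in the variable $s$, the poles of $G$ accumulate exactly at the zeros of $\Theta_{k,p}(s,0,\dots,0)$.

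For the paths of \cite{HOP,HP20}, the scaling variables and constants are explicit.

\begin{corollary}\label{cor:Luk}
Let $k\geq3$, $a=1$, $c_{-1}=1$, $c_0=0$ and $c_j=w_jt$ for $1\leq j\leq k-2$, with $w_1=1$. Put $\eta=((k-2)\epsilon)^{1/k}$, and define $s_1,\dots,s_{k-2}$ by
\[
1-x+t\sum_{j=1}^{k-2}w_jx^{j+1}=\sum_{l=0}^{k-1}Q_l\Big(1-\frac x{k-1}\Big)^l,\qquad s_j=-\frac{Q_{j-1}}{j\,\eta^{k-j}} .
\]
Then, uniformly for $s$ in compact subsets of $\{s\in\C^{k-2}:\Theta_k(s)\neq0\}$,
\[
G(t,e^{-\epsilon})=(k-1)\big(1+\eta\,\partial_{s_1}\ln\Theta_k(s)+\Ord(\eta^2)\big),
\]
and the expansion continues to all orders in $\eta$.
\end{corollary}

For $k=4$, $t=\frac13-\tau$ and $w_2=\delta-\frac19$, we get $\eta=(2\epsilon)^{1/4}$ and
\[
s_1=(6\tau-9\delta+27\tau\delta)\,\eta^{-3},\qquad s_2=\tfrac12(27\delta-9\tau-81\tau\delta)\,\eta^{-2}.
\]
These agree with the variables of \cite{HOP} up to $\Ord(\eta)$, so the first two terms give Theorem~4.1 of that paper. The next result describes the scope of Definition~\ref{def:critical}.

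\begin{proposition}\label{prop:scope}\leavevmode
\begin{itemize}
\item[(i)] Every type $(k,p)$ with $1\leq p\leq k-2$ occurs.
\item[(ii)] Suppose that the weights have non-negative coefficients, that $c_b\not\equiv0$, and that $\gcd\{j:c_j\not\equiv0\}=1$. Then the model has a critical point of type $(3,1)$.
\item[(iii)] Theorem~\ref{thm:main} is false without the gap condition in (C1), even if $t_c$ is the unique dominant singularity of $G(t,1)$.
\end{itemize}
\end{proposition}

Part (ii) gives Airy scaling for all these positive models. In particular, it proves the scaling form derived heuristically in \cite{HPS} for $\ell$-Motzkin paths. There $c_{-1}=1$, $c_0=t^\ell$, and $c_1$ is a positive multiple of $qt^2$; the factor $q=1+\Ord(\eta^3)$ is permitted by Eq.~\eqref{eq:window}.

Our second theorem assumes nothing about the objects being counted.

\begin{theorem}\label{thm:nogo}
Let $k\geq4$ and $m=k-1$. Let $G(t,q)=\sum_{l,n\geq0}G_{l,n}t^lq^n$ have non-negative coefficients and converge for $0<t<t_c$, $0<q<1$. Let $\Xi$ be a non-zero solution of $\Xi^{(m)}(s)=\nu s\,\Xi(s)$, where $\nu\in\C\setminus\{0\}$. Then there are no constants $G_c$ and $c\neq0$ such that, for every sufficiently large real $s$,
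\begin{equation}\label{eq:nogo}
G\big(t_c(1-s\epsilon^{m/k}),e^{-\epsilon}\big)=G_c+c\,\frac{\Xi'(s)}{\Xi(s)}\,\epsilon^{1/k}+o(\epsilon^{1/k})\qquad(\epsilon\to0^+).
\end{equation}
\end{theorem}

Eq.~\eqref{eq:nogo} is Cardy's scaling form with the interactions fixed at their multicritical values. Indeed, for $s_2=\dots=s_{k-2}=0$ the integral in Eq.~\eqref{eq:Cardy} solves a differential equation of this kind, for any rescaling of $s_1$ and any contour joining two valleys of the integrand. A smooth regular part of $G$ contributes only $G_c+\Ord(\epsilon^{m/k})$.

\section{Behaviour away from the critical point}\label{sec:outer}

Until the end of Section~\ref{sec:asymptotics} we assume the hypotheses of Theorem~\ref{thm:main}. All estimates as $\eta\to0$ are uniform in the sense stated there; note that $s$ is bounded by Cauchy's inequalities. Replacing $c_j$ by $c_jx_c^j$ changes neither $G$ nor $G_c$, so we assume $x_c=1$.

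Put $t_h=q^ht_c$. We take $t_0<t_c$ and apply Lemma~\ref{lem:formula} to the perturbed weights, with $t=t_c$ and $t_0/2\leq t_n<t_0$. For small $\eta$ all matrices involved are defined, by (C1). Up to a scalar, $Z_h$ does not depend on the choice of $n$.

For the unperturbed weights and $0<t<t_c$, (C1) shows that $\lambda(t)=1/(x_1\cdots x_a)$ is a simple eigenvalue of $\Lambda^aM(t)$, larger in modulus than all others. Let $\Pi(t)$ be its spectral projection.

\begin{lemma}\label{lem:outer}
Let $t_0$ be sufficiently small, let $t_0<t_*<t_c$, and let $t_{h_*}\to t_*$ as $\eta\to0$. Then $Z_{h_*}\neq0$ for small $\eta$, and the line it spans converges to the range of $\Pi(t_*)$.
\end{lemma}

\begin{proof}
First take $q=1$, the unperturbed weights and $0<t\leq t_0$. By Eq.~\eqref{eq:shift}, $M(t)$ restricts to an automorphism of the span of the $Y_0^{(i)}$. By Eq.~\eqref{eq:majorant}, its inverse has spectral radius at most $C$. Since $x^aK(x,0)$ has degree $a$, we have $|x_{a+1}(t)|>C$ if $t_0$ is small. Hence $Z(t)$ spans the range of $\Pi(t)$. By dominated convergence, the line of the perturbed vector $Z_n$ is within $o(1)$ of the range of $\Pi(t_n)$.

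Fix a small $\delta>0$, and then $\delta'>0$ much smaller than $\delta$. Choose $\ell$ such that $\|(\Lambda^aM/\lambda)^\ell-\Pi\|\leq\delta'$ on $[t_0/2,(t_*+t_c)/2]$. For small $\eta$ and $h_*\leq h\leq n-\ell$, continuity gives
\[
\big\|\lambda(t_h)^{-\ell}Z_h-\Pi(t_h)Z_{h+\ell}\big\|\leq2\delta'\|Z_{h+\ell}\| .
\]
If the line of $Z_{h+\ell}$ is within $\delta$ of the range of $\Pi(t_{h+\ell})$, then $\|\Pi(t_h)Z_{h+\ell}\|\geq\frac12\|Z_{h+\ell}\|$. So $Z_h\neq0$, and its line is within $\delta$ of the range of $\Pi(t_h)$. We choose $n\equiv h_*\pmod\ell$ and conclude by induction.
\end{proof}

\section{Transformation of $M(t)$ into a canonical form}\label{sec:canonical}

By the companion matrix of $z^m-\sum_{l<m}P_lz^l$ we mean the matrix with ones just above the diagonal, last row $(P_0,\dots,P_{m-1})$, and zeros elsewhere. Let $P(z)=z^m-\sum_{l<m}P_lz^l$ be the polynomial whose zeros are the numbers $1-x_i$, for the $m$ roots $x_i$ near $1$. Let $E$ be its companion matrix.

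By the Weierstrass preparation theorem, the $P_l$ are holomorphic in $t$ and in the coefficients of the weights. Moreover, $K(1-z,t;\eta)/P(z)$ is holomorphic, with value $\varsigma K_0$ at the critical point. For $t=t_ce^{-\sigma}$, Eqs.~\eqref{eq:local} and \eqref{eq:window} therefore give, with $s_m=0$,
\begin{equation}\label{eq:Pl}
\begin{aligned}
P_0&=\varsigma(\kappa\sigma+s_1\eta^m)+\Ord(\eta^{m+1}+\sigma\eta+\sigma^2),\\
P_l&=\varsigma(l+1)s_{l+1}\eta^{m-l}+\Ord(\eta^{m-l+1}+\sigma)\qquad(1\leq l<m).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:block}
For every $N$ there is an invertible matrix $T(t)$, holomorphic in $t$, $\epsilon$ and the coefficients of the weights near the critical point, such that
\[
T(t)^{-1}M(t)\,T(qt)=\diag(M_+,M_0,M_-)+\Ord(\epsilon^N),\qquad M_0=(I-E)^{-1}+\Ord(\epsilon).
\]
The blocks are holomorphic, and $M_+$ has size $a-p$. At the critical point, the eigenvalues of $M_+$ lie outside the unit circle and those of $M_-$ lie inside, and the $m$ central columns of $T$ are
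\[
e_l=\Big((-1)^l\binom nl\Big)_{0\leq n<d}\qquad(0\leq l<m).
\]
\end{lemma}

\begin{proof}
By (C2) the spectrum of $M$ splits into three separated groups. For the two outer groups, which may be empty, we obtain holomorphic bases by applying the spectral projections to fixed bases.

Let $S$ be the shift of sequences. The central invariant subspace consists of the vectors $(y_0,\dots,y_{d-1})$ taken from sequences with $P(1-S)y=0$. In the coordinates $((1-S)^ly)_0$, $0\leq l<m$, the operator $1-S$ acts as $E$, and $M$ acts as $S^{-1}=(I-E)^{-1}$. For $P=z^m$ the corresponding basis is $(e_l)$. Since $T(qt)=T(t)+\Ord(\epsilon)$, this settles $N=1$.

Suppose that the transformed matrix is $M_*+\epsilon^NX$, with $M_*$ block diagonal and $X$ block off-diagonal. The blocks of $M_*$ have disjoint spectra, so $M_*W-WM_*=-X$ has a holomorphic solution $W$. Replacing $T$ by $T(I+\epsilon^NW)$ gives the claim for $N+1$.
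\end{proof}

We now fix a large $N$ and magnify the central block. Put
\[
D(\rho)=\diag(1,\rho,\dots,\rho^{m-1}),\qquad t=t_ce^{-\eta^mr/\kappa},
\]
so that $t_h$ corresponds to $r_h=\eta h$. Let $A(r)$ be the companion matrix of $\varsigma(V'(u)-r)$. We write $\Olog$ for bounds that hold up to a power of $|\ln\eta|$, uniformly for $0\leq r\leq1+\ln^2\eta$. By Eq.~\eqref{eq:Pl} and $\epsilon\eta^{1-m}=\Ord(\eta^2)$,
\begin{equation}\label{eq:Mhat}
\widehat M(r):=D(\eta)^{-1}M_0D(\eta)=I+\eta A(r)+\sum_{n=2}^{N-1}\eta^n\widehat M_n(r)+\Olog(\eta^N).
\end{equation}
The $\widehat M_n$ are polynomials in $r$, because $M_0$ is holomorphic in $\eta$ and $\sigma=\eta^mr/\kappa$. The limiting differential equation is
\begin{equation}\label{eq:ode}
\chi'(r)=-A(r)\chi(r).
\end{equation}
Define $U(r)$ by $\chi(r)=U(r)\chi(r+\eta)$ for all solutions $\chi$. By Taylor's theorem, $U$ also has an expansion of the form \eqref{eq:Mhat}, with the same first two terms.

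\begin{lemma}\label{lem:gauge}
There is a matrix $R(r)=I+\sum_{n=1}^N\eta^nR_n(r)$, with polynomial $R_n$, such that
\[
\widehat M(r)\,R(r+\eta)=R(r)\,U(r)+\Olog(\eta^N).
\]
The coefficients of the $R_n$ are polynomials in the Taylor coefficients of the $c_j(t;\eta)$.
\end{lemma}

\begin{proof}
Comparing coefficients of $\eta^{n+1}$ gives $R_n'+AR_n-R_nA=X_n$, where $X_n$ is a polynomial matrix determined by the earlier terms. We show that this equation always has a polynomial solution.

Let $r$ act on $\C[u]$ by $g\mapsto g'+V'g$, and let $\partial$ act by $g\mapsto-ug$. These operations correspond to multiplication by $r$ and differentiation of $\int g\,e^{V-ru}du$, and they satisfy $\partial r-r\partial=1$. Since $r$ raises degrees by exactly $m$, the space $\C[u]$ is a free $\C[r]$-module with basis $\mathbf u=(1,u,\dots,u^{m-1})^T$. We have $\partial\mathbf u=-A\mathbf u$, and hence
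\[
(\partial+A)(R_n\mathbf u)=(R_n'+AR_n-R_nA)\mathbf u .
\]
So it suffices to solve $(\partial+A)y=X_n\mathbf u$ for $y\in\C[u]^m$. The first $m-1$ rows say that $y_l-u^ly_0$ is a known polynomial for each $l$. The last row then says that $\varsigma\,dy_0/du$ is a known polynomial, and we integrate.

The last assertion holds because each of these operations is polynomial in $s$, and $s$ is linear in the Taylor coefficients of the weights.
\end{proof}

\section{Solutions of the limiting equation}\label{sec:ode}

Integration by parts shows that the vectors
\[
\chi_j(r)=\big(I_{l,j}(s_1+r,s_2,\dots,s_{k-2})\big)_{0\leq l<m}
\]
solve Eq.~\eqref{eq:ode}. Put $\theta=\chi_0\wedge\dots\wedge\chi_{p-1}\in\Lambda^p\C^m$. It never vanishes, since one component of $\theta(0)$ is $\Theta_{k,p}(s)$.

Let $B$ be the companion matrix of $z^m-\varsigma$. It is unitary, with eigenvalues
\[
e^{i\beta_j},\qquad\beta_j=\frac{(2j+1-p)\pi}m\qquad(0\leq j<m).
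\]
Define $B^{[p]}$ by $\Lambda^p(I+\rho B)=I+\rho B^{[p]}+\Ord(\rho^2)$. This matrix is normal, and its eigenvalues are the sums of $p$ distinct eigenvalues of $B$. The eigenvalue $\mu=\sum_{j<p}\cos\beta_j$ is simple, and there is $\gamma>0$ such that all others have real part at most $\mu-2\gamma$. We write $y=(y^\parallel,y^\perp)$ for the components of $y\in\Lambda^p\C^m$ along and orthogonal to the eigenvector for $\mu$.

\begin{lemma}\label{lem:decay}
Let $\tau=\frac mkr^{k/m}$. Then $\|\theta(r)\|\leq e^{-(\mu+o(1))\tau}$ as $r\to+\infty$.
\end{lemma}

\begin{proof}
Fix $j<p$, and put $\beta=\beta_j$ and $\vartheta=m\beta/k$. The substitution $u=e^{i\vartheta}r^{1/m}v$ maps $\Gamma_j$ to the contour of Eq.~\eqref{eq:Cardy}. It gives
\[
V(u)-ru=r^{k/m}\Big(f(v)+\Ord\big(r^{-2/m}(1+|v|)^{k-2}\big)\Big),\qquad f(v)=\frac{v^k}k-e^{i\vartheta}v .
\]
It suffices to find contours, ending in the interior of the same two valleys, on which $\sup\re f$ exceeds $-\frac mk\cos\beta$ by arbitrarily little. By symmetry we assume $0\leq\beta<\pi$.

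If $\beta<\pi/2$, put $v=e^{i\beta/k}z$, so that $f=e^{i\beta}(z^k/k-z)$. Let $z$ follow the path of steepest descent through $1$, given by $|z|^m=k\sin\varphi/\sin k\varphi$ with $\varphi=\arg z\in(-\pi/k,\pi/k)$. On it, $z^k/k-z$ is real and at most $-m/k$.

If $\beta\geq\pi/2$, we use two rays. On a ray $\arg v=\varphi$ with $\cos k\varphi<0$,
\[
\sup\re f=\frac mk\,\max\{0,-\cos(\vartheta+\varphi)\}^{k/m}\,|\cos k\varphi|^{-1/m}.
\]
For $\varphi=-\pi/k$ we have $0\leq\vartheta+\varphi\leq\beta$, so this is at most $\frac mk|\cos\beta|$. For $\varphi=(\beta+\delta)/k$ with small $\delta>0$ we have $\vartheta+\varphi=\beta+\delta/k$, so it is at most $\frac mk|\cos(\beta+\delta)|$.
\end{proof}

\begin{lemma}\label{lem:direction}
Let $y(r)=\Lambda^pD(r^{-1/m})\,\theta(r)$. There is $r_*\geq1$, depending only on $k$, $p$ and a bound for $s$, such that $\|y^\perp\|\leq\frac12|y^\parallel|$ for $r\geq r_*$.
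\end{lemma}

\begin{proof}
Eq.~\eqref{eq:ode} gives
\[
\frac{dy}{d\tau}=-\big(B^{[p]}+\Ord(r^{-2/m})\big)y .
\]
Use the norm $\max(|y^\parallel|,\|y^\perp\|)$, and choose $r_*$ so that the error term has norm at most $\gamma/3$ for $r\geq r_*$. Put $w=\|y^\perp\|-\frac12|y^\parallel|$. Where $w>0$ we have $\|y\|\leq2\|y^\perp\|$, and so, almost everywhere on this set,
\[
\frac{dw}{d\tau}\geq-\mu w+2\gamma\|y^\perp\|-\frac32\cdot\frac\gamma3\|y\|\geq(\gamma-\mu)w .
\]
If $w$ were positive at some $r\geq r_*$, it would remain at least a positive multiple of $e^{(\gamma-\mu)\tau}$. This contradicts Lemma~\ref{lem:decay}.
\end{proof}

\section{Asymptotics of the generating function}\label{sec:asymptotics}

We connect the two regimes by an invariant cone. For a normed space $W$, give $\C\oplus W$ the maximum norm. The \emph{slope} of $z=(z^\parallel,z^\perp)$ is $z^\perp/z^\parallel\in W$. The \emph{cone} consists of the vectors with $z^\parallel\neq0$ and slope of norm at most $1$.

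\begin{lemma}\label{lem:cone}
Let $L=\diag(1,L^\perp)+X$, where $\|L^\perp\|\leq1-g$, $\|X\|\leq g/6$ and $0<g\leq1$. Then $L$ preserves the cone. The induced map $\varphi$ on slopes satisfies $\|\varphi\|\leq1-g/2$ and has Lipschitz constant at most $1-g/2$.
\end{lemma}

\begin{proof}
We have $\varphi(v)=(L^\perp v+X^\perp(1,v))/(1+X^\parallel(1,v))$. On the unit ball, both $\varphi$ and its derivative have norm at most $(1-2g/3)/(1-g/6)\leq1-g/2$.
\end{proof}

Put $T_h(\rho)=T(t_h)\diag(I,D(\rho),I)$. By the coordinates \emph{at scale $\rho$} of a vector attached to height $h$ we mean its image under $\Lambda^aT_h(\rho)^{-1}$.

We split the coordinate space as $W_0\oplus W_1$. Here $W_0=e_+\wedge\Lambda^p\C^m$, where $e_+$ is the wedge of the first $a-p$ basis vectors and $\C^m$ is the central block. The space $W_1$ is spanned by the remaining wedges of basis vectors. At the critical point,
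\[
\Lambda^a\diag(M_+,I,M_-)/\det M_+=I\oplus L^1 .
\]
The spectral radius of $L^1$ is less than $1$, since each wedge in $W_1$ omits a vector of the first block or contains one of the third. We give $W_1$ a norm in which $\|L^1\|<1$. The component $z^\parallel$ is taken in $W_0\cong\Lambda^p\C^m$ as in Section~\ref{sec:ode}. The component $z^\perp$ now consists of the rest of $W_0$ together with $W_1$, with the maximum of the two norms.

\subsection{The intermediate region}

For $r_h\geq1$ put $\rho_h=\eta r_h^{1/m}=(\kappa\epsilon h)^{1/m}$. When $\rho=\rho_h$ is small, Eq.~\eqref{eq:Pl} gives
\[
D(\rho)^{-1}ED(\rho)=\rho B+\Ord(\rho^2+\eta).
\]
Also $\epsilon\rho^{1-m}=\Ord(\eta^2)$ and $\rho_{h+1}/\rho_h=1+\Ord(\eta)$. Hence, by Lemma~\ref{lem:block},
\[
T_h(\rho_h)^{-1}M(t_h)\,T_{h+1}(\rho_{h+1})=\diag(M_+,I+\rho B,M_-)+\Ord(\rho^2+\eta).
\]
Let $L_h$ be the $a$-th exterior power of this matrix, divided by $(1+\rho\mu)\det M_+$. Then
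\[
L_h=\frac{I+\rho B^{[p]}}{1+\rho\mu}\oplus\big(L^1+\Ord(\rho)\big)+\Ord(\rho^2+\eta).
\]
Note that $\eta=\rho\,r_h^{-1/m}$. We can therefore fix a small $\rho_*>0$ and enlarge $r_*$ so that Lemma~\ref{lem:cone} applies to $L_h$, with $g=\gamma\rho_h$, whenever $r_h\geq r_*$ and $\rho_h\leq\rho_*$. Let $h_0\leq h\leq h_*$ be this range of heights.

As $\eta\to0$ we have $t_{h_*}\to t_*=t_ce^{-\rho_*^m/\kappa}$, which we may take larger than $t_0$. The matrix $L_{h_*}$ tends to a multiple of $\Lambda^aM(t_*)$, written in the limiting coordinates, and Lemma~\ref{lem:cone} applies to this limit too. Its dominant eigenline is the limit of the iterates of a generic vector of the cone, so its slope has norm at most $1-\gamma\rho_*/2$. By Lemma~\ref{lem:outer}, $Z_{h_*}$ lies in the cone for small $\eta$.

It follows that for all $h_0\leq h\leq h_*$, the vector $Z_h$ lies in the cone at scale $\rho_h$. Let $v_h$ be its slope.

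\subsection{The inner region}

For $r_h\leq1+\ln^2\eta$ define
\[
\widetilde Z_h=\Lambda^aT_h(\eta)\big(e_+\wedge\Lambda^pR(r_h)\,\theta(r_h)\big).
\]
Both $R$ and $U$ are $I+\Olog(\eta)$. Lemmas~\ref{lem:block} and \ref{lem:gauge} therefore give, in coordinates at scale $\eta$,
\begin{equation}\label{eq:residual}
\frac{\Lambda^aM(t_h)}{\det M_+(t_h)}\,\widetilde Z_{h+1}=\widetilde Z_h+\Olog(\eta^N)\,\|\widetilde Z_h\| .
\end{equation}
For $h\geq h_0$ the same holds at scale $\rho_h$, since the two sets of coordinates differ by powers of $r_h$.

At scale $\rho_h$, the coordinates of $\widetilde Z_h$ are $e_+\wedge(I+\Olog(\eta))y(r_h)$. By Lemma~\ref{lem:direction}, their slope $\tilde v_h$ has norm at most $2/3$ for small $\eta$. As $\rho_h\geq\eta$, Lemma~\ref{lem:cone} and Eq.~\eqref{eq:residual} yield
\[
\|v_h-\tilde v_h\|\leq(1-\gamma\eta/2)\,\|v_{h+1}-\tilde v_{h+1}\|+\Olog(\eta^N).
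\]
We iterate from $h=\lfloor\eta^{-1}\ln^2\eta\rfloor$ down to $h_0$. The initial difference is at most $2$. It is multiplied by $\Ord(\exp(-\frac\gamma2\ln^2\eta))$, which is smaller than every power of $\eta$. Thus $\|v_{h_0}-\tilde v_{h_0}\|=\Olog(\eta^{N-1})$.

After multiplying all $Z_h$ by a common scalar, we have $Z_{h_0}=\widetilde Z_{h_0}+\Olog(\eta^{N-1})$ at scale $\eta$. For the remaining $\Ord(1/\eta)$ steps, $r_h$ is bounded. At scale $\eta$ the matrix in Eq.~\eqref{eq:residual} is then $I\oplus L^1+\Ord(\eta)$, and has norm $1+\Ord(\eta)$. Summing the errors gives
\begin{equation}\label{eq:Z0}
Z_0=\widetilde Z_0+\Olog(\eta^{N-1}).
\end{equation}
This holds at scale $\eta$, and also in the original coordinates because $T_0(\eta)$ is bounded.

\subsection{Proof of Theorem~\ref{thm:main}}

The matrix $\Lambda^pD(\eta)$ multiplies the component with indices $l_1<\dots<l_p$ by $\eta^{l_1+\dots+l_p}$. By Eq.~\eqref{eq:window}, $T(t_c)$ differs from its critical value by $\Ord(\eta^2)$. Let $X_+$ be the wedge of the first $a-p$ columns of this critical value. Then
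\begin{equation}\label{eq:twoterms}
\eta^{-p(p-1)/2}\,\widetilde Z_0=z_0X_0+\eta z_1X_1+\Ord(\eta^2),
\end{equation}
where
\[
X_0=X_+\wedge e_0\wedge\dots\wedge e_{p-1},\qquad X_1=X_+\wedge e_0\wedge\dots\wedge e_{p-2}\wedge e_p,
\]
and $z_0,z_1$ are the corresponding components of $\Lambda^pR(0)\theta(0)$. Since $\partial_{s_1}I_{l,j}=-I_{l+1,j}$,
\[
z_0=\Theta_{k,p}(s)+\Ord(\eta),\qquad z_1=-\partial_{s_1}\Theta_{k,p}(s)+\Ord(\eta).
\]

The factors of $X_0$ are the initial segments of a basis of solutions of the recurrence
\[
(S-1)^p\prod_{i\leq a-p}\big(S-x_i(t_c)\big)\,y=0 .
\]
Such a solution is determined by its first $a$ terms, so $\cD(X_0)\neq0$. Passing from $\cD$ to $\cN$ amounts to applying $S$ to every factor. This multiplies $X_+$ by $\xi=x_1(t_c)\cdots x_{a-p}(t_c)$, and it sends $e_l$ to $e_l-e_{l-1}$, where $e_{-1}=0$. Hence
\[
\cN(X_0)=\xi\,\cD(X_0),\qquad\cN(X_1)=\xi\big(\cD(X_1)-\cD(X_0)\big),
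\]
and therefore
\[
\frac{\cN(\widetilde Z_0)}{\cD(\widetilde Z_0)}=\xi\Big(1-\eta\,\frac{z_1}{z_0}+\Ord(\eta^2)\Big)=\xi\big(1+\eta\,\Phi_{k,p}(s)+\Ord(\eta^2)\big).
\]

The left side of Eq.~\eqref{eq:twoterms} is holomorphic in $\eta$. Its Taylor coefficients are linear in the components of $\theta(0)$ and polynomial in the Taylor coefficients of the weights. The quotient thus has a Taylor series with coefficients of the form stated in the theorem. By Eq.~\eqref{eq:Z0}, $\cD(Z_0)\neq0$, and replacing $\widetilde Z_0$ by $Z_0$ changes the quotient by $\Olog(\eta^{N-1-p(p-1)/2})$. Since $N$ is arbitrary, Eqs.~\eqref{eq:Gc} and \eqref{eq:formula} give Eq.~\eqref{eq:main}. \qed

\section{Location of the critical points}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:Luk}]
Let $Q(x)=-xK(x,t)$ be the polynomial in the statement. We choose the critical values so that $Q=(1-x/m)^m$. This gives $t_c=(m-1)/(2m)$ and the weights $w_j$ found in \cite{HP20}. For these $w_j$ and $t=t_ce^{-\sigma}$,
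\[
Q=e^{-\sigma}(1-x/m)^m-(1-e^{-\sigma})(x-1).
\]
So (C2) holds with $p=1$, $x_c=G_c=m$ and $\kappa=m-1$.

For $\sigma>0$ the roots solve $f(x)=1/(e^\sigma-1)$, where $f(x)=(x-1)(1-x/m)^{-m}$. The Taylor coefficients of $(1-x/m)^{-m}$ have successive ratios $(m+n-1)/(mn)$, $n\geq1$. Hence $1+f$ has non-negative coefficients, which are positive from $x^2$ onwards. There is therefore one simple root $x_1\in(0,m)$, and $|1+f(x)|<1+f(x_1)$ at every other point of $|x|\leq x_1$. This proves (C1).

A polynomial of degree at most $m$ that is divisible by $x^2(1-x/m)^{m-1}$ vanishes. So $Q_0,\dots,Q_{m-2}$ are affine coordinates for $(tw_1,\dots,tw_{m-1})$. For given $s$, the $tw_j$ are thus polynomials in $\eta$ that differ from their critical values by $\Ord(\eta^2)$. In particular $Q_{m-1}=\Ord(\eta^2)$ and $Q_m=1+\Ord(\eta^2)$, whence
\[
Q(me^{-\eta u})=\eta^m\big(V'(u)+\Ord(\eta)\big).
\]
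Theorem~\ref{thm:main} now applies, with $c_j(t';\eta)=tw_j\,t'/t_c$ for $j\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scope}]
(i) Take $a=p$, $b=m-p$ and
\[
K(x,t)=1-t+t\,(-x)^{-p}(1-x)^m .
\]
Then (C2) holds at $t_c=x_c=1$, and $c_{-a}=\varsigma t$. For $0<t<1$ the roots solve $(-x)^{-p}(1-x)^m=1-1/t<0$. The critical points of the left side are $1$ and $-p/(m-p)$, where it is non-negative. So the roots are simple, and each remains real or non-real as $t$ varies.

The equation determines $|1-x|$ from $|x|$, so distinct roots have equal modulus only if they are conjugate. Whether $|x_p|=|x_{p+1}|$ is therefore independent of $t\in(0,1)$. As $t\to0$, exactly $p$ roots tend to $0$ and the others to $\infty$. This proves (C1).

(ii) For $t,x>0$, the function $1-K$ is strictly convex in $\ln x$, tends to $\infty$ at both ends, and has positive $t$-derivative. Its minimum over $x$ increases from $0$ to $\infty$ with $t$. Let $t_c$ be the value at which this minimum is $1$, attained at $x_c$.

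For $t<t_c$ we have $|1-K|<1$ on $|x|=x_c$. By Rouch\'e's theorem, exactly $a$ roots lie inside this circle and none on it, which gives (C1). At $t_c$, the point $x_c$ is a double root, and by the gcd condition it is the only root on the circle. It is the limit of two real roots, one on each side of $x_c$. Thus (C2) holds with $m=2$ and $p=1$.

(iii) Put $g(t)=100\,t(1-4t)$, $a=1$, and
\[
c_{-1}=1,\qquad c_0=-g(t),\qquad c_1=t+g(qt),\qquad c_2=-t\,g(q^2t).
\]
At $q=1$ we have $-xK=(1-x+tx^2)(1-g(t)x)$, so $G(t,1)$ is the Catalan series. At $t_c=1/4$ the roots are $2,2,\infty$, and (C2) holds with $(k,p)=(3,1)$. The dependence on $q$ is a perturbation of order $\eta^3$, so Eq.~\eqref{eq:window} holds with $s=0$. We show that nevertheless $G(1/4,q)\to\infty$.

Let $H_0$ be the entire solution of $H_0(t)-H_0(qt)+tH_0(q^2t)=0$ with $H_0(0)=1$. The quotient $H_0(qt)/H_0(t)$ is the generating function of Dyck paths, which lies in $[1,2]$ for $0\leq t\leq1/4$. Hence $0<H_0(t)\leq H_0(qt)$ there. The entire function
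\[
H(t)=\sum_{n\geq0}g(t)g(qt)\cdots g(q^{n-1}t)\,H_0(q^nt)
\]
satisfies $H(t)-g(t)H(qt)=H_0(t)$. It follows that $H(qt)=H(t)+\sum_{j=0}^2c_jH(q^{j+1}t)$. So $H(qt)/H(t)$ solves
\[
G(t)=1+\sum_{j=0}^2c_j\,G(t)G(qt)\cdots G(q^jt).
\]
This is the decomposition of excursions by their first step, and it determines the series $G$. Thus $G=H(qt)/H(t)$.

Now $H(1/4)=H_0(1/4)$, and all terms of $H(q/4)$ are positive. The term with $n=\lfloor1/\epsilon\rfloor$ gives
\[
G(1/4,q)\geq\prod_{i=1}^n25\,q^i(1-q^i)\geq(25\,\epsilon\,e^{-2})^n\,n!\geq(25\,\epsilon n\,e^{-3})^n .
\]
This tends to infinity because $e^3<25$.
\end{proof}

\section{Models with non-negative weights}\label{sec:nogo}

We first examine the signs in the expansion of $\Theta_k$. Put
\[
f(z)=\frac{z^k}k-z+\frac mk ,
\]
and let $z(v)=1+\sum_{n\geq1}z_nv^n$ be the local solution of $f(z)=v^2/2$ with $z_1>0$. Substituting $u=s^{1/m}z(iy)$ in Eq.~\eqref{eq:Cardy} and applying Laplace's method, we obtain, as $s\to+\infty$,
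\begin{equation}\label{eq:Laplace}
\Theta_k(s,0,\dots,0)\sim\mathrm{const}\cdot s^{-\frac{m-1}{2m}}\,e^{-\frac mks^{k/m}}\sum_{n\geq0}\alpha_ns^{-nk/m},
\end{equation}
where $\alpha_n=(-1)^n(2n+1)!!\,z_{2n+1}/z_1$. For the Airy function these coefficients alternate in sign. For the higher orders they do not.

\begin{lemma}\label{lem:signs}
If $k\geq4$, then $(-1)^n\alpha_n<0$ for some $n$.
\end{lemma}

\begin{proof}
Otherwise $\Omega=(z(v)-z(-v))/v$ is a power series in $\zeta=v^2/2$ with non-negative coefficients. The critical points of $f$ are the $m$-th roots of unity $\omega$. They are simple, and their critical values $\frac mk(1-\omega)$ are distinct points on the boundary of the disc
\[
\Delta=\Big\{\zeta:\Big|\zeta-\frac mk\Big|<\frac mk\Big\}.
\]
So $z(\pm\sqrt{2\zeta})$ continue to two distinct holomorphic branches $z_\pm$ of $f^{-1}$ on $\Delta$. In particular, $\Omega$ has no singularity on $[0,2m/k)$. By Pringsheim's theorem \cite[Theorem IV.6]{FS}, its series converges for $|\zeta|<2m/k$, and $z_+-z_-=\sqrt{2\zeta}\,\Omega(\zeta)$ on $\Delta$.

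Now take $\omega=e^{2\pi i/m}$ and $\zeta_1=f(\omega)$. Since $m\geq3$, we have $0<|\zeta_1|<2m/k$. Hence $z_+-z_-$ is holomorphic at $\zeta_1$.

On the other hand, $z_-(m/k)=0$, and $|f-m/k|\geq m/k$ on the unit circle. So $z_-$ maps $\Delta$ into the unit disc. There $\re f'<0$, which makes $f$ injective on the closed unit disc. Consequently $z_-\to\omega$ as $\zeta\to\zeta_1$, and
\[
z_-=\omega+C\sqrt{\zeta-\zeta_1}+\Ord(\zeta-\zeta_1),\qquad C\neq0 .
\]
The branch $z_+$ is either holomorphic at $\zeta_1$ or has the same expansion with $-C$ in place of $C$. In both cases $z_+-z_-$ is singular at $\zeta_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Suppose that Eq.~\eqref{eq:nogo} holds, and put $F=c\,\Xi'/\Xi$. Since $G$ is non-decreasing in $t$, the function $F$ is real and non-increasing for large $s$. Replacing $\epsilon$ by $\lambda\epsilon$ and taking $s=\lambda^{-m/k}$, we get, for small $\lambda>0$,
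\[
J(\lambda):=\lambda^{1/k}F(\lambda^{-m/k})=\lim_{\epsilon\to0^+}\epsilon^{-1/k}\Big(G\big(t_c(1-\epsilon^{m/k}),e^{-\lambda\epsilon}\big)-G_c\Big).
\]
As a function of $\lambda$, the term $G$ on the right is a non-negative combination of non-increasing exponentials. Its finite differences alternate in sign, and this passes to the limit. Thus $J$ is non-increasing, and for each $n\geq1$ and small $\lambda$,
\begin{equation}\label{eq:differences}
\sum_{j=0}^n(-1)^j\binom nj\,J\big((j+1)\lambda\big)\geq0 .
\end{equation}

We next expand $J$. Rescaling $s$ in Eq.~\eqref{eq:Laplace} gives a full system of formal solutions of $\Xi^{(m)}=\nu s\,\Xi$, namely
\begin{equation}\label{eq:formal}
s^{-\frac{m-1}{2m}}\,e^{-\frac mk\mu s^{k/m}}\sum_{n\geq0}\alpha_n\big(\mu s^{k/m}\big)^{-n},\qquad(-\mu)^m=\nu .
\end{equation}
At an irregular singular point, every formal fundamental system is the asymptotic expansion of an actual one in a sufficiently narrow sector about any given ray \cite[Theorem 19.1]{Wasow}. Such expansions may be differentiated termwise. We write $\Xi$ in this basis along the positive axis. Among the $\mu$ that occur, either one or two have the smallest real part.

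Suppose there are two, $\mu_1$ and $\mu_2$. Then
\[
J=-c\,\frac{\mu_1+\mu_2w+o(1)}{1+w+o(1)},\qquad w=w_0\,e^{\frac mk(\mu_1-\mu_2)/\lambda},\quad w_0\neq0 .
\]
As $\lambda\to0$, $w$ runs infinitely often around a circle. So $J$ has several finite limit points, which is impossible for a monotone function.

Hence $\Xi$ is asymptotic to a multiple of a single series \eqref{eq:formal}. Writing $\ln\sum_n\alpha_nx^n=\sum_{n\geq1}\hat\alpha_nx^n$, we obtain
\[
J(\lambda)\sim-c\Big(\mu+\frac{m-1}{2m}\,\lambda+\frac km\sum_{n\geq1}n\,\hat\alpha_n\mu^{-n}\lambda^{n+1}\Big)=:\sum_{n\geq0}J_n\lambda^n .
\]
The left side of Eq.~\eqref{eq:differences} is $(-1)^nn!\,J_n\lambda^n+\Ord(\lambda^{n+1})$. Therefore $(-1)^nJ_n\geq0$ for all $n\geq1$.

The case $n=1$ gives $c>0$. Since $F\sim-c\mu s^{1/m}$ is real and non-increasing, $\mu>0$. The remaining cases give $(-1)^n\hat\alpha_n\geq0$ for all $n\geq1$. Exponentiating, we find $(-1)^n\alpha_n\geq0$ for all $n$, which contradicts Lemma~\ref{lem:signs}.
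\end{proof}

\begin{thebibliography}{99}

\bibitem{LSF} S.~Leibler, R.~R.~P. Singh and M.~E. Fisher, ``Thermodynamic behavior of two-dimensional vesicles,'' \emph{Phys. Rev. Lett.} 59, 1989--1992, 1987.

\bibitem{FGW} M.~E. Fisher, A.~J. Guttmann and S.~G. Whittington, ``Two-dimensional lattice vesicles and polygons,'' \emph{J. Phys. A} 24, 3095--3106, 1991.

\bibitem{RGJ} C.~Richard, A.~J. Guttmann and I.~Jensen, ``Scaling function and universal amplitude combinations for self-avoiding polygons,'' \emph{J. Phys. A} 34, L495--L501, 2001.

\bibitem{P95} T.~Prellberg, ``Uniform $q$-series asymptotics for staircase polygons,'' \emph{J. Phys. A} 28, 1289--1304, 1995.

\bibitem{HP15} N.~Haug and T.~Prellberg, ``Uniform asymptotics of area-weighted Dyck paths,'' \emph{J. Math. Phys.} 56, 043301, 2015.

\bibitem{HPS} N.~Haug, T.~Prellberg and G.~Siudem, ``Area-width scaling in generalised Motzkin paths,'' \emph{Physica A} 482, 611--620, 2017.

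\bibitem{Li} Y.-T. Li, ``Uniform Airy expansions for Ramanujan's function and the Stieltjes--Wigert edge kernel,'' arXiv:2607.27504, 2026.

\bibitem{Richard} C.~Richard, ``Limit distributions and scaling functions,'' arXiv:0704.0716, 2007.

\bibitem{Cardy} J.~Cardy, ``Exact scaling functions for self-avoiding loops and branched polymers,'' \emph{J. Phys. A} 34, L665, 2001.

\bibitem{HOP} N.~Haug, A.~Olde Daalhuis and T.~Prellberg, ``Higher-order Airy scaling in deformed Dyck paths,'' \emph{J. Stat. Phys.} 166, 1193, 2017; arXiv:1606.06983.

\bibitem{HP20} N.~Haug and T.~Prellberg, ``Multicritical scaling in a lattice model of vesicles,'' \emph{J. Phys. A} 53, 265003, 2020; arXiv:1807.10043.

\bibitem{BDG} J.~Bouttier, P.~Di Francesco and E.~Guitter, ``Multicritical continuous random trees,'' arXiv:math-ph/0603007, 2006.

\bibitem{CC} O.~Costin and R.~Costin, ``Rigorous WKB for finite-order linear recurrence relations with smooth coefficients,'' \emph{SIAM J. Math. Anal.} 27, 110--134, 1996.

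\bibitem{WW} Z.~Wang and R.~Wong, ``Asymptotic expansions for second-order linear difference equations with a turning point,'' \emph{Numer. Math.} 94, 147--194, 2003.

\bibitem{Wasow} W.~Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations}. Interscience, 1965.

\bibitem{SS} P.~Schmidt and F.~Spitzer, ``The Toeplitz matrices of an arbitrary Laurent polynomial,'' \emph{Math. Scand.} 8, 15--38, 1960.

\bibitem{BF} C.~Banderier and P.~Flajolet, ``Basic analytic combinatorics of directed lattice paths,'' \emph{Theoret. Comput. Sci.} 281, 37--80, 2002.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
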